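\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{op}[theorem]{Open Question}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title{Sharp Noether inequalities for isolated Gorenstein singularities}
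\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an isolated Gorenstein singularity $(X,o)$ of geometric genus $p_g\geq1$, we bound the volume of Wahl and Boucksom--de Fernex--Favre from below in terms of $p_g$. We prove that $\vol(X,o)\geq \frac{(p_g-1)^3}{42p_g^2}$ in dimension $3$ and that $\vol(X,o)\geq\frac{(p_g-1)^2}{p_g}$ in dimension $2$. Each bound is attained for every value of $p_g$. In dimension $n\geq4$ we prove that $\vol(X,o)\geq c_n\frac{(p_g-1)^n}{p_g^{n-1}}$, with a constant $c_n>0$ which is optimal if Koll\'ar's minimal volume conjecture holds.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$, and all singularities are normal.

Noether's inequality $K_S^2\geq 2p_g(S)-4$ says that the volume of a minimal surface of general type controls its geometric genus. The optimal inequality for $3$-folds, $\vol\geq\frac43p_g-\frac{10}3$, is due to Chen, Chen, and Jiang \cite{CCJ} and to Chen, Hu, and Jiang \cite{CHJ}. Inequalities with unspecified constants hold in every dimension \cite{CJ}. For log surfaces, see Tsunoda and Zhang \cite{TZ} and Liu \cite{Liu}.

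Both invariants have local counterparts. Let $(X,o)$ be an isolated singularity of dimension $n\geq 2$, and let $\sigma:\widetilde X\to X$ be a log resolution with reduced exceptional divisor $\widetilde E$. The {\it geometric genus} is $p_g=\dim (R^{n-1}\sigma_*\cO_{\widetilde X})_o$. When $X$ is $\bQ$-Gorenstein, the {\it volume} is
\[
\vol(X,o)=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\frac{\cO_X(mK_X)}{\sigma_*\cO_{\widetilde X}(m(K_{\widetilde X}+\widetilde E))}.
\]
For surfaces this is Wahl's characteristic number $-P\cdot P$, a topological invariant of the link \cite{Wahl}. In higher dimensions it was developed by Boucksom, de Fernex, and Favre \cite{BdFF} and by Fulger \cite{Fulger}. It vanishes exactly when $X$ is log canonical.

For Gorenstein singularities of positive volume, Ganter \cite{Ganter} proved that $\vol\geq\frac1{42}$ when $n=2$. Answering a question from \cite{BdFF, Fulger}, Zhang \cite[Theorem~3.3]{Zhang} gave a positive lower bound depending only on $n$. Neither bound grows with $p_g$. For surfaces, Kato and Tomari bounded $p_g$ linearly in terms of $-K^2$, where $K$ is the canonical cycle of the minimal resolution (see \cite[\S3]{CI}). However, $-K^2$ is at least the volume, and it is unbounded even when the volume is zero. To our knowledge, no Noether inequality for the local volume was known for $n\geq3$, and the optimal one was not known for $n=2$. This paper proves such an inequality in every dimension and finds the optimal one in dimensions $2$ and $3$.

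\begin{theorem}\label{thm:3}
Let $(X,o)$ be an isolated Gorenstein $3$-fold singularity with $p_g\geq1$. Then
\[
\vol(X,o)\geq\frac{(p_g-1)^3}{42\,p_g^2}.
\]
In particular, $p_g<42\vol(X,o)+3$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $(X,o)$ be a Gorenstein surface singularity with $p_g\geq1$. Then
\[
\vol(X,o)=-P\cdot P\geq\frac{(p_g-1)^2}{p_g}.
\]
In particular, $p_g<-P\cdot P+2$.
\end{theorem}

By Example~\ref{ex:sharp}, the hypersurfaces
\[
x_0^2+x_1^3+x_2^7+y^{42p}=0\qquad\text{and}\qquad x_0^2+x_1^3+y^{6p}=0
\]
have $p_g=p$ and attain these bounds. So the two theorems determine the minimal volume for each positive geometric genus.

To state the general result, let $v_d>0$ be the minimal volume of a $d$-dimensional projective log canonical pair of general type with standard coefficients (Definition~\ref{def:v}). Thus $v_1=\frac1{42}$, and we put $v_0=v_{-1}=1$. Set $c_2=1$ and
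\begin{equation}\label{eq:cn}
c_n=\min\left\{v_{n-2},\ \min_{2\leq\delta\leq n}\frac{v_{n-\delta-1}}{\delta(\delta+1)^{n-\delta}}\right\}\qquad(n\geq3).
\end{equation}

\begin{theorem}\label{thm:n}
Let $(X,o)$ be an isolated Gorenstein singularity of dimension $n\geq2$ with $p_g\geq1$. Then
\[
\vol(X,o)\geq c_n\frac{(p_g-1)^n}{p_g^{n-1}}>c_n(p_g-n).
\]
\end{theorem}

We have $c_3=\frac1{42}$ and $c_4=v_2$. The theorem is unconditional. For $n\geq4$ we know it to be optimal only if Koll\'ar's conjecture on the numbers $v_d$ holds (Remark~\ref{rem:Kollar}). The Gorenstein condition cannot be weakened to $\bQ$-Gorenstein (Example~\ref{ex:index}), but the proof uses only that $K_X$ is Cartier.

The extremal singularities have a simple structure. Let $J\subset\cO_{X,o}$ be the ideal defined by $\sigma_*\omega_{\widetilde X}=J\omega_X$. Its colength is $p_g$.

\begin{theorem}\label{thm:eq}
In Theorem~\ref{thm:n}, assume that $p_g\geq2$ and $\vol(X,o)=c_n(p_g-1)^n/p_g^{n-1}$. Then:
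\begin{enumerate}
\item the log canonical modification of $X$ has an irreducible exceptional divisor;
\item $\cO_{X,o}/J\cong\bC[y]/(y^{p_g})$.
\end{enumerate}
\end{theorem}

Let us outline the proof. As in \cite{Zhang}, we write the volume as a sum over the exceptional components of the log canonical modification. We split $p_g$ into a sum over the same components by filtering $\cO_{X,o}/J$ one component at a time, as is done with computation sequences on surfaces (see \cite{NS}). Three points then need care.

First, the number of components is unbounded, so we cannot afford a constant error on each of them. We order them so that, on every component but the first, the relevant sections vanish along a log canonical center of codimension one. This removes the constant term. Second, the sections on one component lie in many different linear systems, each of which may consist of a single divisor. We assemble them into one linear system on a cone and ask whether it is composed with a pencil. Third, the cone is not log canonical, and we must compare its polarization with the log canonical divisor of a general fiber. For projective varieties, this division into cases and the corresponding comparison are standard; see \cite{CCJ, CHJ} and \cite[Lemma~2.9, Proposition~3.2]{CHJL}. On the cone we obtain the comparison from the degree of a Jacobian determinant.

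\section{Preliminaries}

\subsection{Notation and conventions}
Our terminology follows \cite{Kol13}. A boundary has {\it standard coefficients} if they lie in $\{1-\frac1m\mid m\in\bZ_{\geq1}\}\cup\{1\}$. For a rational top form $\omega$ on a variety and a prime divisor $C$ over it, we write $a(\omega,C)=1+\ord_C\omega$.

We use adjunction in the following form (\cite[\S16]{K+}, \cite[\S\S3.3, 4.1]{Kol13}). Let $(Y,\Theta)$ be an lc pair with standard coefficients, and let $S$ be the normalization of a component of $\lfloor\Theta\rfloor$. Then $(K_Y+\Theta)|_S=K_S+\Delta$, where $(S,\Delta)$ is lc with standard coefficients. Suppose moreover that $\Theta$ is reduced and that a prime divisor $\Gamma\subset S$ has coefficient $1-\frac1m$ in $\Delta$. Then, at the generic point of the image of $\Gamma$, the divisor $\Theta$ has only one component and $m$ times any Weil divisor on $Y$ is Cartier.

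We fix $n\geq2$ and put
\[
\psi(x)=\frac{(x-1)^n}{x^{n-1}}\qquad(x\geq1).
\]
We have $\psi(1)=0$ and $\psi'(x)=(1-\frac1x)^{n-1}(1+\frac{n-1}x)\in(0,1)$ for $x>1$. Hence
\begin{equation}\label{eq:psi}
0<\psi(x')-\psi(x)<x'-x\qquad\text{for }1\leq x<x'.
\end{equation}
Also $\psi(x)>x-n$ by Bernoulli's inequality.

\subsection{Volumes and the log canonical modification}

\begin{definition}\label{def:v}
For $d\geq1$, let $v_d$ be the infimum of $(K_S+\Delta)^d$ over all $d$-dimensional projective lc pairs $(S,\Delta)$ with standard coefficients and $K_S+\Delta$ nef and big.
\end{definition}

By \cite[Theorem~1.3]{HMX} these volumes satisfy the descending chain condition, so $v_d>0$. Hurwitz's computation gives $v_1=\frac1{42}$. The next lemma bounds a volume by adjunction to a boundary component, a device used for surfaces in \cite{Kol94, Liu}.

\begin{lemma}\label{lem:gap}
Let $F$ be a smooth projective variety of dimension $e\geq1$, and let $B$ be a reduced simple normal crossing divisor. Suppose that $K_F+B\sim D\geq H$, where $D$ is integral and $H$ is an effective, semiample, and big $\bQ$-divisor supported in $B$. Then $\vol(K_F+B)\geq v_{e-1}$.
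\end{lemma}
\begin{proof}
Let $B_1=\Supp H$ and $B_2=B-B_1$. Since $D$ is integral, $D\geq B_1$. This settles the case $e=1$, so let $e\geq2$.

Fix a rational number $0<\varepsilon<1$ and an integer $m>0$ such that $\varepsilon D-\frac1mB_2$ is big. Put $\Theta=B_1+(1-\frac1m)B_2$. Then $K_F+\Theta-(1-\varepsilon)B_1$ is big. For small rational $t>0$ and a general effective $H'\sim_\bQ H$, the boundary $\Theta-tH+tH'\sim_\bQ\Theta$ is big and klt. So by \cite[Corollary~1.4.2]{BCHM}, a $(K_F+\Theta)$-MMP with scaling ends with a $\bQ$-factorial dlt pair $(F',\Theta')$ such that $P=K_{F'}+\Theta'$ is nef and big.

The pushforward of $B_1$ is big, so it has a component $C$ with $P^{e-1}\cdot C>0$. As $C\subset\lfloor\Theta'\rfloor$, adjunction gives $P^{e-1}\cdot C\geq v_{e-1}$. Therefore
\[
\vol(K_F+B)\geq P^e\geq(1-\varepsilon)P^{e-1}\cdot C\geq(1-\varepsilon)v_{e-1}.
\]
Now let $\varepsilon\to0$.
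\end{proof}

Let $(X,o)$ be an isolated Gorenstein singularity of dimension $n$, with local ring $(\cO,\fm)$. We take $X$ affine and smooth outside $o$, with a generator $\omega_0$ of $\omega_X$. Then $a(\omega_0,C)$ is the log discrepancy of $C$. By duality, $p_g=\dim\cO/J$, where
\[
J=\{h\in\cO\mid a(h\omega_0,C)>0\text{ for every divisor $C$ with center }o\}.
\]
If $X$ is lc, then $\fm\subset J$ and $p_g\leq1$, so there is nothing to prove. {\it Until the end of Section~\ref{sec:main}, we assume that $X$ is not lc.}

By \cite[Theorem~1.1]{OX}, there is a projective birational morphism $\pi:Y\to X$, with reduced exceptional divisor $E=\sum_{i=1}^rE_i$, such that $(Y,E)$ is lc and $K_Y+E$ is $\pi$-ample. This is the {\it log canonical modification}. It is an isomorphism outside $o$. Write
\[
\dv_Y(\omega_0)+E=-Z,\qquad Z=\sum_{i=1}^r z_iE_i.
\]
Since $-Z$ is $\pi$-ample, the negativity lemma shows that $Z\geq0$ and $\Supp Z=\pi^{-1}(o)$. So the $z_i$ are positive integers. Let $S_i$ be the normalization of $E_i$, and let $L_i=K_{S_i}+\Delta_i=(K_Y+E)|_{S_i}$. Then (see \cite[Theorem~3.2]{Zhang})
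\begin{equation}\label{eq:vol}
\vol(X,o)=(-Z)^{n-1}\cdot Z=\sum_{i=1}^rz_iL_i^{n-1}.
\end{equation}

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item $J=\{h\in\cO\mid\ord_{E_i}h>z_i\text{ for all }i\}$.
\item Starting from any component as $E_1$, we can number the components so that the following holds for each $i\geq2$: some component $\Gamma_i$ of $\lfloor\Delta_i\rfloor$ maps into $E_j$ for some $j<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inclusion $\subset$ holds because $a(h\omega_0,E_i)=\ord_{E_i}h-z_i$. Conversely, an element $h$ of the right-hand side satisfies $\dv_Yh\geq(1+\varepsilon)Z$ for some $\varepsilon>0$. Since $(Y,E)$ is lc, every divisor $C$ with center $o$ has
\[
a(h\omega_0,C)\geq\ord_Ch-\ord_CZ\geq\varepsilon\ord_CZ>0.
\]

(2) Write $E=E'+E''$ with $E',E''$ effective and nonzero. Since $E$ is connected, there is a closed point $y\in E'\cap E''$. The ring $\widehat\cO_{Y,y}$ is an $n$-dimensional domain, and $E$ is cut out set-theoretically at $y$ by one equation, because $Z$ is $\bQ$-Cartier. By Grothendieck's theorem \cite[XIII, 2.1]{SGA2}, such a hypersurface cannot be disconnected by removing a closed subset of dimension less than $n-2$. So $\dim(E'\cap E'')=n-2$.

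Hence we can number the components so that each $E_i$ with $i\geq2$ meets an earlier one in dimension $n-2$. A prime divisor of $S_i$ over this intersection has coefficient $1$ in $\Delta_i$, by adjunction.
\end{proof}

\subsection{The graded ring of a component}
Most of the proof takes place on a single component.

\begin{setting}\label{setting}
Fix $i$ and drop it from $S_i,\Delta_i,L_i,z_i$. Choose $u\in\bC(Y)$ with $\ord_{E_i}u=1$. The $\bQ$-Cartier divisor $\dv u-\frac1zZ$ does not contain $E_i$ in its support, and $u^z\omega_0$ has a simple pole along $E_i$. Put
\[
A=\left(\dv u-\tfrac1zZ\right)\big|_S,\qquad \eta=\operatorname{Res}_{E_i}(u^z\omega_0).
\]
Then $A$ is an ample $\bQ$-divisor. Taking $K_S=\dv\eta$, adjunction gives an equality of $\bQ$-divisors
\begin{equation}\label{eq:zA}
L=\dv\eta+\Delta=zA.
\end{equation}
If $\mult_\Gamma\Delta=1-\frac1m$, then $\frac1zZ=E_i$ at the generic point of the image of $\Gamma$, so
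\begin{equation}\label{eq:index}
m\cdot\mult_\Gamma A\in\bZ.
\end{equation}

Let $R=\bigoplus_{k\geq0}R_k\subset\bC(S)[T]$, where $R_k=H^0(S,\lfloor kA\rfloor)T^k$. To a nonzero $f=\varphi T^k\in R_k$ we attach the effective $\bQ$-divisor
\[
G(f)=\dv\varphi+kA.
\]
Let $W=\Spec R$ and $\overline W=\Proj R[x]$, with $\deg x=1$. These are normal varieties of dimension $n$. The divisor $S_\infty=\{x=0\}=\overline W\setminus W$ is isomorphic to $S$. It is $\bQ$-Cartier and ample, and $H^0(\overline W,kS_\infty)=R_{\leq k}$. Thus $S_\infty^n=A^{n-1}$, and
\begin{equation}\label{eq:conevol}
(zS_\infty)^n=zL^{n-1}.
\end{equation}
Finally, put $\omega=T^{-z}\,\eta\wedge\frac{dT}T$. This is a rational $n$-form on $\overline W$, homogeneous of degree $-z$.
\end{setting}

\begin{proposition}\label{prop:split}
Number the components as in Lemma~\ref{lem:J}(2), and let $R^{(i)}$ be the ring attached to $E_i$. There are graded subspaces $V_i\subset R^{(i)}_{\leq z_i}$ such that:
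\begin{enumerate}
\item $p_g=\sum_{i=1}^r\dim V_i$ and $1\in V_1$;
\item if $i\geq2$, then $\mult_{\Gamma_i}G(f)>0$ for every nonzero homogeneous $f\in V_i$;
\item if $f\in V_i$ is nonzero of degree $z_i$, then $G(f)=(\dv h-Z)|_{S_i}$ for some $h\in\cO$ with $\dv_Y h\geq Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $0\leq t\leq1$ and $1\leq i\leq r+1$, let
\[
I_{t,i}=\{h\in\cO\mid \ord_{E_j}h\geq tz_j\text{ for all }j,\text{ with strict inequality for }j<i\}.
\]
Ordered lexicographically in $(t,i)$, these ideals form a decreasing filtration with finitely many steps. It goes from $I_{0,1}=\cO$ to $I_{1,r+1}=J$, and its graded pieces are the quotients $I_{t,i}/I_{t,i+1}$.

Such a quotient is zero unless $k=tz_i$ is an integer. In that case, consider the linear map $h\mapsto f=(h/u^k)|_{S_i}T^k$ on $I_{t,i}$, where $u$ is the function chosen for $E_i$. Its kernel is $I_{t,i+1}$. If $f\neq0$, then
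\[
\dv\big((h/u^k)|_{S_i}\big)+kA=(\dv h-tZ)|_{S_i}\geq0.
\]
So $f\in R^{(i)}_k$, and $G(f)$ is this divisor. Let $V_i$ be the sum of the images for $0\leq k\leq z_i$. Then (1) and (3) hold. For (2), note that the effective $\bQ$-Cartier divisor $\dv h-tZ$ contains every $E_j$ with $j<i$, so its pullback to $S_i$ contains $\Gamma_i$.
\end{proof}

\subsection{Comparison on a general fiber}
We first compute the divisor of $\omega$. Computations of this kind go back to Demazure \cite{Dem} and Watanabe \cite{Wat}.

\begin{lemma}\label{lem:cone}
In Setting~\ref{setting}, the following hold.
\begin{enumerate}
\item $\dv_W\omega=-B$ for a reduced effective divisor $B$, possibly zero.
\item $a(\omega,C)\geq z\ord_CS_\infty$ for every divisor $C$ over $\overline W$ whose center is not the vertex of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S^\circ\subset S$ be a smooth open set disjoint from the supports of $A$ and $\Delta$. Then $S^\circ\times\mathbb G_m$ is open in $W$, and $\omega$ has no zero or pole on it.

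The prime divisors of $W$ outside this open set correspond to prime divisors $\Gamma\subset S\setminus S^\circ$ \cite{Dem}. If $\alpha=\mult_\Gamma A$ has denominator $q$, then the corresponding divisor $C_\Gamma$ is given by the monomial valuation $\varphi T^k\mapsto q(\ord_\Gamma\varphi+k\alpha)$. By \eqref{eq:zA},
\[
a(\omega,C_\Gamma)=q(1+\ord_\Gamma\eta-z\alpha)=q(1-\mult_\Gamma\Delta).
\]
This is $0$ if $\mult_\Gamma\Delta=1$. If $\mult_\Gamma\Delta=1-\frac1m$, it is the positive integer $q/m$, which equals $1$ because $q\mid m$ by \eqref{eq:index}.

(2) Let $\tau:\widetilde S\to S$ be a log resolution. Let $\Theta$ be a reduced simple normal crossing divisor containing the exceptional locus and the preimages of the supports of $A$ and $\Delta$. Since $(S,\Delta)$ is lc, $\dv_{\widetilde S}\eta+\Theta\geq z\tau^*A$. The pair $(\widetilde S\times\bP^1,\ \Theta\times\bP^1+\widetilde S\times\{0,\infty\})$ is lc. Hence $a(\eta\wedge\frac{dT}T,C)\geq z\ord_CA$, where $A$ is pulled back to $\widetilde S\times\bP^1$. Therefore
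\[
a(\omega,C)\geq zs,\qquad\text{where } s=\ord_CA-\ord_CT.
\]

Every $g\in R_k$ satisfies $\ord_Cg\geq-ks$. Equality holds for general $g$ when $k$ is sufficiently divisible, since $|kA|$ is then free. If $s<0$, the center of $C$ is the vertex. So $s\geq0$, and a general element of $R_{\leq k}=H^0(kS_\infty)$ has order $-ks$. As $|kS_\infty|$ is free, $s=\ord_CS_\infty$.
\end{proof}

We call a resolution $\rho:\widetilde W\to\overline W$ {\it good} if its exceptional locus is a divisor which, together with the strict transforms of $B$ and $S_\infty$, forms a reduced simple normal crossing divisor $\widetilde B$. We put $\widetilde D=\dv\omega+\widetilde B$. By Lemma~\ref{lem:cone}, this divisor is supported on the exceptional locus and the strict transform of $S_\infty$, and
\begin{equation}\label{eq:Dtilde}
\widetilde D\geq z\rho^*S_\infty\quad\text{outside the preimage of the vertex.}
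\end{equation}

\begin{proposition}\label{prop:compare}
In Setting~\ref{setting}, let $1\leq\delta\leq n-1$ and $e=n-\delta$. Let $f_1,\dots,f_\delta$ be algebraically independent, with $f_j\in R_{\leq k_j}$, and put $\ell=z+k_1+\dots+k_\delta$. Take a good resolution on which $(f_1,\dots,f_\delta)$ defines a morphism to $\bP^\delta$. Let $F$ be a component of a general fiber, and let $B_F=\widetilde B|_F$. Then
\[
v_{e-1}\leq\vol(K_F+B_F)\leq \ell^{\,e}\,(\rho^*S_\infty)^e\cdot F.
\]
\end{proposition}
\begin{proof}
By generic smoothness, $F$ is smooth and $B_F$ is a reduced simple normal crossing divisor. The $f_j$ are constant on the preimage of the vertex, so $F$ is disjoint from it. Define an $e$-form $\omega_F$ on $F$ by $\omega=\omega_F\wedge df_1\wedge\dots\wedge df_\delta$, and put
\[
D=\widetilde D|_F=\dv\omega_F+B_F,\qquad H_F=\rho^*S_\infty|_F.
\]
The divisor $H_F$ is effective, semiample, big, and supported in $B_F$. Also $D\geq zH_F$ by \eqref{eq:Dtilde}. So Lemma~\ref{lem:gap} gives the first inequality.

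For the second, we claim that
\begin{equation}\label{eq:claim}
\mult_CD\leq\ell\mult_CH_F
\end{equation}
for every prime divisor $C\subset F$ with $\dim\rho(C)=e-1$. The claim implies that the pushforward of $D$ to the normalization of $\rho(F)$ is at most the pullback of $\ell S_\infty$. This gives $\vol(D)\leq\ell^eH_F^e$.

Suppose first that $\rho(C)\not\subset S_\infty$. The image of the exceptional locus of $\rho$ has codimension at least $2$. So it meets a general fiber of $W\to\mathbb A^\delta$ in dimension at most $e-2$. Hence $C$ lies in no exceptional divisor, and both sides of \eqref{eq:claim} vanish.

Now suppose that $\rho(C)\subset S_\infty$, and put $s=\mult_CH_F>0$. Choose $k$ such that $kS_\infty$ is very ample, and take general $g_1,\dots,g_e\in R_{\leq k}$. Then $\ord_Cg_i=-ks$, and $g_2/g_1,\dots,g_e/g_1$ restrict to a transcendence basis of $\bC(C)$. Hence the form
\[
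\theta=(dg_1\wedge\dots\wedge dg_e)|_F=g_1^e\,\frac{dg_1}{g_1}\wedge d\Big(\frac{g_2}{g_1}\Big)\wedge\dots\wedge d\Big(\frac{g_e}{g_1}\Big)\Big|_F
\]
has $a(\theta,C)=-eks$. Consider the Jacobian
\[
\Phi=\frac{dg_1\wedge\dots\wedge dg_e\wedge df_1\wedge\dots\wedge df_\delta}{\omega}.
\]
By Lemma~\ref{lem:cone}(1), it has no pole on the normal variety $W$, so $\Phi\in R$. Since $\omega$ has degree $-z$, we get $\Phi\in R_{\leq ek+\ell}$. Thus $\ord_C(\Phi|_F)\geq-(ek+\ell)s$. As $\theta=\Phi|_F\cdot\omega_F$ and $C\subset B_F$,
\[
\mult_CD=a(\omega_F,C)=-eks-\ord_C(\Phi|_F)\leq\ell s.\qedhere
\]
\end{proof}

\section{Noether inequality for Gorenstein singularities}\label{sec:main}
In the first three subsections we work in Setting~\ref{setting} and bound the term $zL^{n-1}$ of \eqref{eq:vol}. Let $V\subset R_{\leq z}$ be a graded subspace containing $1$. Put $N=\dim V$, and let $\delta$ be the transcendence degree of the field generated by $V$. Then $V$ defines a subsystem of $|zS_\infty|$ whose image has dimension $\delta$. We treat $\delta\geq2$ and $\delta=1$ separately.

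\subsection{Non-pencil case}

\begin{proposition}\label{prop:nonpencil}
Assume that $\delta\geq2$.
\begin{enumerate}
\item If $n\geq3$, then $zL^{n-1}\geq c_n(N-1)>c_n\psi(N)$.
\item If $n=2$, then either $z\deg L\geq N-\frac32>\psi(N)$, or for every $P\in S$ there is a nonzero $f\in V\cap R_z$ with $P\notin\Supp G(f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a good resolution on which the movable part $M$ of the linear system $V$ is free, and put $H=z\rho^*S_\infty$. Then $H$ is nef, and we may choose $M$ so that $H-M$ is the effective fixed part. The image of $V$ is nondegenerate in $\bP^{N-1}$. So $N\geq\delta+1$, and the degree of the image is at least $N-\delta$. Let $F$ be a component of a general fiber of the map defined by $V$. By \eqref{eq:conevol},
\begin{equation}\label{eq:degree}
zL^{n-1}=H^n\geq H^{n-\delta}\cdot M^\delta\geq(N-\delta)\,H^{n-\delta}\cdot F.
\end{equation}

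(1) If $\delta<n$, choose a transcendence basis $f_1,\dots,f_\delta$ in $V$. On a suitable good resolution, $F$ is also a component of a general fiber of $(f_1,\dots,f_\delta)$. Proposition~\ref{prop:compare} with all $k_j=z$ gives
\[
H^{n-\delta}\cdot F\geq\frac{v_{n-\delta-1}}{(\delta+1)^{n-\delta}}.
\]
This also holds for $\delta=n$, when both sides equal $1$. Since $N-\delta\geq(N-1)/\delta$, the assertion follows from \eqref{eq:degree}, \eqref{eq:cn}, and \eqref{eq:psi}.

(2) Here $N\geq3$ and $H^2\geq H\cdot M\geq M^2\geq N-2$. A general member $C$ of the free system is a smooth irreducible curve. Since $1\in V$, it is the strict transform of a general fiber of a general $f\in V$, and it misses the exceptional curves over $W$. The integer $\iota=\deg(K_C+\widetilde B|_C)$ equals $2g(C)-2$ plus the number of points of $C$ over $B\cup S_\infty$, so it does not depend on the good resolution. Adjunction and \eqref{eq:Dtilde} bound $\iota$ from below. Proposition~\ref{prop:compare}, applied to the single function $f$, bounds it from above:
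\[
H\cdot M+M^2\leq\iota\leq2H\cdot M.
\]
If $H\cdot M>M^2$, then $\iota\geq2M^2+1$. So
\[
H^2\geq H\cdot M\geq M^2+\tfrac12\geq N-\tfrac32>N-2+\tfrac1N=\psi(N).
\]

Suppose that $H\cdot M=M^2$. Then $(H-M)^2=H\cdot(H-M)\geq0$. By the Hodge index theorem, $H-M$ is numerically trivial, and being effective it is zero. So $V$ has no base point on $\overline W$. For $P\in S_\infty\cong S$, there is therefore an element $\sum_kf_k\in V$, with $f_k\in R_k$, such that $\sum_kf_kx^{z-k}$ does not vanish at $P$. Then $f_z$ does not vanish at $P$, that is, $P\notin\Supp G(f_z)$.
\end{proof}

The next lemma applies when the second alternative in (2) occurs on every component.

\begin{lemma}\label{lem:free}
Let $n=2$. Suppose that for every $y\in E$ there is an $h\in\cO$ such that $\dv_Yh-Z$ is effective and does not pass through $y$. Then $\vol(X,o)\geq p_g-1$.
\end{lemma}
\begin{proof}
The divisor $-Z$ is Cartier and generated by global sections along $E$. Choose two sections $h_1,h_2\in\cO$ such that the divisors $C_i=\dv_Yh_i-Z$ contain no component of $E$ and have no common point on $E$. Then $Q=(h_1,h_2)$ is $\fm$-primary. Since $\cO$ is Cohen--Macaulay,
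\[
\dim\cO/Q=C_1\cdot Z=-Z^2=\vol(X,o).
\]
By Lemma~\ref{lem:J}(1), $\fm Q\subset J$. Hence $\dim\cO/(Q+J)\geq p_g-2$, and it suffices to show that $J\not\subset Q$.

The form $dh_1\wedge dh_2$ is regular on a resolution, so it lies in $J\omega_X$. Consider the trace on dualizing sheaves for the finite map of germs $(h_1,h_2):(X,o)\to(\bC^2,0)$. It sends $Q\omega_X$ to forms vanishing at $0$. It sends $dh_1\wedge dh_2$ to the degree of the map times the standard volume form. So $dh_1\wedge dh_2\notin Q\omega_X$.
\end{proof}

\subsection{Pencil case}

\begin{proposition}\label{prop:pencil}
Assume that $\delta=1$.
\begin{enumerate}
\item $V$ has a homogeneous basis $1,f_1,\dots,f_{N-1}$ with degrees $0<k_1<\dots<k_{N-1}\leq z$. There is an effective $\bQ$-divisor $G$ with $G(f_j)=k_jG$ for all $j$.
\item Let $d=\gcd(k_1,\dots,k_{N-1})$ and $\mu=z/d$. Then $\mu\geq N-1$ and
\[
zL^{n-1}\geq v_{n-2}\,\psi(\mu+1)\geq c_n\psi(N).
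\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $f,f'\in V$ be nonzero and homogeneous of positive degrees $k,k'$. Then $f^{k'}/f'^k\in\bC(S)$, while $f$ is transcendental over $\bC(S)$. Since $\delta=1$, the function $f^{k'}/f'^k$ is constant. Hence $G(f)/k=G(f')/k'$, and $f,f'$ are proportional if $k=k'$.

(2) The $k_j$ are distinct positive multiples of $d$, so $\mu\geq N-1$. Write $d=\sum b_jk_j$ with $b_j\in\bZ$, and put $f=\prod f_j^{b_j}=\varphi T^d$. Then $\dv\varphi+dA=dG\geq0$, so $f\in R_d$.

Let $F$ be a component of a general fiber of $f$, as in Proposition~\ref{prop:compare}. Its image in $\overline W$ is a component of a member of $|dS_\infty|$. Therefore
\[
d\,S_\infty^n\geq(\rho^*S_\infty)^{n-1}\cdot F\geq\frac{v_{n-2}}{(z+d)^{n-1}}.
\]
By \eqref{eq:conevol},
\[
zL^{n-1}\geq\frac{v_{n-2}\,z^n}{d(z+d)^{n-1}}=v_{n-2}\,\psi(\mu+1).
\]
Finally, $\psi$ is increasing and $v_{n-2}\geq c_n$.
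\end{proof}

\subsection{Sections vanishing along the boundary}
For the components other than $E_1$ we need a bound with no constant term.

\begin{proposition}\label{prop:boundary}
Let $\Gamma$ be a component of $\lfloor\Delta\rfloor$. Let $U\subset R_{\leq z}$ be a graded subspace such that $\mult_\Gamma G(f)>0$ for every nonzero homogeneous $f\in U$. Then
\[
zL^{n-1}\geq c_n\dim U.
\]
\end{proposition}
\begin{proof}
We may assume that $U\neq0$. The hypothesis implies that $U\cap R_0=0$. Put $\alpha=\mult_\Gamma A$. Since $\mult_\Gamma\Delta=1$, \eqref{eq:zA} gives $z\alpha\in\bZ$. So for every nonzero $f\in R_k$,
\begin{equation}\label{eq:mult}
\mult_\Gamma G(f)\in k\alpha+\bZ\subset\tfrac1z\bZ.
\end{equation}

Suppose that $n=2$, and let $q\mid z$ be the denominator of $\alpha$. For $1\leq k\leq z$, the dimension of $U\cap R_k$ is the number of values that $\mult_\Gamma G(f)$ takes on its nonzero elements. These values lie in $\frac1q\bZ\cap(0,\deg L]$, a set with at most $q\deg L$ elements. By \eqref{eq:mult}, a value determines $k$ modulo $q$, so it occurs for at most $z/q$ degrees $k$. Hence $\dim U\leq z\deg L$.

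Suppose that $n\geq3$. Put $V=\bC\oplus U$, so that $N-1=\dim U$. If $\delta\geq2$, apply Proposition~\ref{prop:nonpencil}(1). If $\delta=1$, take the basis in Proposition~\ref{prop:pencil}(1). The numbers $k_j\mult_\Gamma G$ are $N-1$ distinct positive elements of $\frac1z\bZ$. So $G(f_{N-1})\geq\frac{N-1}z\Gamma$. Since $G(f_{N-1})\sim_\bQ\frac{k_{N-1}}zL$ and $k_{N-1}\leq z$, we get
\[
zL^{n-1}\geq zL^{n-2}\cdot G(f_{N-1})\geq(N-1)\,L^{n-2}\cdot\Gamma\geq(N-1)\,v_{n-2}.
\]
The last step is adjunction to the normalization of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:3}, \ref{thm:2}, and \ref{thm:n}]
Since $c_2=1$ and $c_3=\min\{\frac1{42},\frac16,\frac13\}=\frac1{42}$, it suffices to prove Theorem~\ref{thm:n}. We may assume that $p_g\geq2$. Choose $E_1$, take the spaces $V_i$ of Proposition~\ref{prop:split}, and put $N_i=\dim V_i$.

Suppose that $n=2$ and that, for every choice of $E_1$, the space $V_1$ satisfies the second alternative of Proposition~\ref{prop:nonpencil}(2). By Proposition~\ref{prop:split}(3), the hypothesis of Lemma~\ref{lem:free} holds. Hence
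\begin{equation}\label{eq:freecase}
\vol(X,o)\geq p_g-1>\psi(p_g).
\end{equation}

Otherwise, if $n=2$, fix a choice of $E_1$ for which that alternative fails. If $n\geq3$, fix any choice. Then
\[
z_1L_1^{n-1}\geq c_n\psi(N_1).
\]
This is trivial if $N_1=1$, and it follows from Propositions~\ref{prop:nonpencil} and \ref{prop:pencil} if $N_1\geq2$. For $i\geq2$, Proposition~\ref{prop:boundary} gives $z_iL_i^{n-1}\geq c_nN_i$. Summing, and using \eqref{eq:vol} and \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:sum}
\vol(X,o)\geq c_n\big(\psi(N_1)+p_g-N_1\big)\geq c_n\psi(p_g).
\end{equation}
The linear bounds follow from $\psi(p_g)>p_g-n$.
\end{proof}

\subsection{The structure of $(X,o)$ in the equality case}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
We continue with the notation of the preceding proof. The case \eqref{eq:freecase} cannot occur, so both inequalities in \eqref{eq:sum} are equalities. By \eqref{eq:psi}, $N_1=p_g$. Then $z_1L_1^{n-1}\geq c_n\psi(p_g)=\vol(X,o)$. Every term of \eqref{eq:vol} is positive, so $r=1$. This proves (1).

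The inequalities in Proposition~\ref{prop:nonpencil} are strict, so $V_1$ has $\delta=1$. Equality in Proposition~\ref{prop:pencil}(2) gives $z_1=(p_g-1)d$. Hence the degrees occurring in $V_1$ are exactly $0,d,\dots,(p_g-1)d$. In particular, there is $y\in\cO$ with $\ord_Ey=d$. By Lemma~\ref{lem:J}(1), the elements $1,y,\dots,y^{p_g-1}$ are linearly independent modulo $J$, and $y^{p_g}\in J$. Since $\dim\cO/J=p_g$, this proves (2).
\end{proof}

\section{Examples}

\subsection{Brieskorn singularities from Sylvester's sequence}
Let $s_0=2$ and $s_{j+1}=s_j(s_j-1)+1$, so that the sequence begins $2,3,7,43,1807$. Put $t=s_n-1$. Then $t=s_0\cdots s_{n-1}$ and $\sum_{j<n}\frac1{s_j}=1-\frac1t$.

\begin{example}\label{ex:sharp}
For $p\geq1$, let $X\subset\bC^{n+1}$ be the hypersurface
\[
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+y^{tp}=0.
\]
Give $x_j$ the weight $tp/s_j\geq2p$, and give $y$ the weight $1$. The generator $\omega_0$ has weight $(t-1)p+1-tp=-(p-1)$. The weighted blowup $Y\to X$ extracts one divisor $E$, and $\ord_E$ is the weight. The pair $(Y,E)$ is locally a finite quotient of a smooth variety with a smooth divisor, so it is lc. Also $K_Y+E=-(p-1)E$. Thus $Y$ is the log canonical modification for $p\geq2$, and $X$ is lc for $p=1$.

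In either case $J$ consists of the elements of order at least $p$. So $\cO/J$ has basis $1,y,\dots,y^{p-1}$, and $p_g=p$. Moreover,
\[
\vol(X,o)=(p-1)^n\cdot\frac{tp}{\prod_{j<n}(tp/s_j)}=\frac1{t^{n-2}}\cdot\frac{(p-1)^n}{p^{n-1}}.
\]
For $n=2$ the first factor is $1$, and for $n=3$ it is $\frac1{42}$. So equality holds in Theorems~\ref{thm:2} and \ref{thm:3}.
\end{example}

\begin{remark}\label{rem:Kollar}
Take $d+2$ general hyperplanes in $\bP^d$, with coefficients $1-1/s_j$ for $0\leq j\leq d+1$. This pair shows that $v_d\leq(s_{d+2}-1)^{-d}$. Koll\'ar's conjecture is that equality holds (see the introduction of \cite{TW}). In particular $v_2\leq1806^{-2}$, so
\[
c_4=\min\left\{v_2,\tfrac1{756},\tfrac1{12},\tfrac14\right\}=v_2.
\]
Assume the conjecture in dimensions at most $n-2$, where $n\geq4$. Then for $2\leq\delta\leq n$,
\[
\frac{v_{n-\delta-1}}{v_{n-2}}\geq\frac{v_{n-3}}{v_{n-2}}=(s_{n-1}-1)\,s_{n-1}^{\,n-2}\geq(n+1)^{n-1}\geq\delta(\delta+1)^{n-\delta}.
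\]
Hence $c_n=v_{n-2}=t^{-(n-2)}$, and Example~\ref{ex:sharp} attains the bound of Theorem~\ref{thm:n} for every $p_g$.
\end{remark}

\subsection{Singularities of large index}

\begin{example}\label{ex:index}
Let $S$ be a smooth projective variety of dimension $n-1$ with $K_S$ ample. For $m\geq2$, let $X=\Spec\bigoplus_{k\geq0}H^0(S,kmK_S)$. Its vertex $o$ is an isolated $\bQ$-Gorenstein singularity. The natural resolution has exceptional divisor $E\cong S$ and is the log canonical modification, with $Z=\frac1mE$. So
\[
p_g=\sum_{k\geq0}h^0(S,(1-km)K_S)=p_g(S),\qquad\vol(X,o)=\frac{K_S^{n-1}}m.
\]
As $m\to\infty$, the volume tends to $0$ while $p_g$ stays fixed. Since $p_g(S)$ can be arbitrarily large, no Noether inequality holds for all $\bQ$-Gorenstein singularities.
\end{example}

The first case in which the optimal constant remains undetermined is $n=4$.

\begin{op}
Does every isolated Gorenstein $4$-fold singularity with $p_g\geq1$ satisfy $\vol(X,o)\geq\frac{(p_g-1)^4}{1806^2\,p_g^3}$?
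\end{op}

\begin{thebibliography}{99}

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BdFF} S. Boucksom, T. de Fernex, and C. Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem{CI} H. Chen and S. Ishii, \emph{On $-K^2$ for normal surface singularities}, arXiv:math/9803047.

\bibitem{CCJ} J. A. Chen, M. Chen, and C. Jiang, \emph{The Noether inequality for algebraic $3$-folds}, Duke Math. J. \textbf{169} (2020), 1603--1645.

\bibitem{CHJ} M. Chen, Y. Hu, and C. Jiang, \emph{The Noether inequality for $3$-folds and three moduli spaces with minimal volumes}, Proc. Lond. Math. Soc. (3) \textbf{131} (2025), e70078.

\bibitem{CHJL} M. Chen, Y. Hu, C. Jiang, and Y. Liu, \emph{Sharp Noether-type inequalities for $3$-folds of intermediate Kodaira dimensions}, arXiv:2610.02689.

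\bibitem{CJ} M. Chen and Z. Jiang, \emph{A reduction of canonical stability index of $4$ and $5$ dimensional projective varieties with large volume}, Ann. Inst. Fourier \textbf{67} (2017), 2043--2082.

\bibitem{Dem} M. Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem{Fulger} M. Fulger, \emph{Local volumes on normal algebraic varieties}, arXiv:1105.2981.

\bibitem{Ganter} F. M. Ganter, \emph{Properties of $-P\cdot P$ for Gorenstein surface singularities}, Math. Z. \textbf{223} (1996), 411--419.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HMX} C. D. Hacon, J. McKernan, and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

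\bibitem{Kol94} J. Koll\'ar, \emph{Log surfaces of general type; some remarks}, Contemp. Math. \textbf{162} (1994), 261--275.

\bibitem{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem{K+} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{Liu} W. Liu, \emph{The minimal volume of log surfaces of general type with positive geometric genus}, preprint, 2017.

\bibitem{NS} A. N\'emethi and B. Sigurdsson, \emph{The geometric genus of hypersurface singularities}, J. Eur. Math. Soc. \textbf{18} (2016), 825--851.

\bibitem{OX} Y. Odaka and C. Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem{TW} B. Totaro and C. Wang, \emph{Klt varieties of general type with small volume}, arXiv:2104.12200.

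\bibitem{TZ} S. Tsunoda and D.-Q. Zhang, \emph{Noether's inequality for noncomplete algebraic surfaces of general type}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 21--38.

\bibitem{Wahl} J. Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990), 625--637.

\bibitem{Wat} K.-i. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\bibitem{Zhang} Y. Zhang, \emph{On the volume of isolated singularities}, Compos. Math. \textbf{150} (2014), 1413--1424; arXiv:1301.6121.

\end{thebibliography}

\end{document}
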